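\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\title{Failure of the Krahn--Szeg\H{o} inequality for operators of higher
order and for systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Krahn--Szeg\H{o} inequality bounds the second Dirichlet eigenvalue of a
set from below by the first eigenvalue of a ball of half its volume. It is
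known for $(-\Delta)^s$ when $0<s\le 1$. We show that it is false for the
polyharmonic operator $(-\Delta)^m$ of every order $m\ge2$, in every
dimension. It is also false for every real $s>1$ in dimensions one to three,
and for every real $s\in(1,2]\cup[3,\infty)$ in all dimensions. The
counterexamples are unions of two overlapping balls. For the Stokes and Lam\'e
systems, for even $m$, and for buckling problems of all orders, we prove more:
two disjoint copies of a set are never optimal, whatever its shape, so that
every minimizer of the second eigenvalue is connected. The proofs rest on the
coupling between two copies of a ground state, averaged over their relative
position. The orders $2<s<3$ in dimensions $d\ge4$ are not settled in general.
\end{abstract}

\section{Introduction}\label{se.intro}

This work concerns the minimization of the second eigenvalue of an elliptic
operator among sets of given volume. In Section~\ref{se.problem} we recall
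what is known and describe the mechanism that we use. In
Section~\ref{se.simple} the results are stated for operators of integer
order.

\subsection{The second eigenvalue, two balls and the coupling of two wells}
\label{se.problem}

Let $B$ be the unit ball of $\R^d$. Let
$\lambda_1^s(\Omega)\le\lambda_2^s(\Omega)\le\cdots$ be the eigenvalues of
$(-\Delta)^s$ on functions that vanish outside a bounded open set $\Omega$.
For $s=1$, the Krahn--Szeg\H{o} inequality reads
\begin{equation}\label{eq.KS}
 |\Omega|^{2s/d}\,\lambda_2^s(\Omega)\ \ge\ (2|B|)^{2s/d}\,\lambda_1^s(B),
\end{equation}
with equality for two disjoint equal balls; see \cite[Chapter~4]{Hen}. Brasco
and Parini \cite{BP} proved \eqref{eq.KS} for $0<s<1$. In that range it is
strict, and it is approached by two balls moving apart. Both proofs apply the
Faber--Krahn inequality to the positive and negative parts of a second
eigenfunction. For $s>1$ this truncation is no longer available.

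The same obstacle arises for the first eigenvalue, where it has been overcome
for the clamped plate, $s=2$. The ball is optimal by \cite{Nad,AB} for
$d=2,3$, and by the recent preprints \cite{Sur,DSZ1,DSZ2} for $d\ge4$. It is
therefore natural to ask whether \eqref{eq.KS} also extends beyond $s=1$. One
may ask the same for the Stokes and Lam\'e systems, whose first eigenvalues are
studied in \cite{HMP,HLP}. For those systems the best shape for $\lambda_1$
need not be a ball, and the question becomes whether two copies of the best
shape for $\lambda_1$ are best for $\lambda_2$. Higher eigenvalues of planar
plates were optimized numerically by Antunes \cite{Ant1,Ant2}. We have found no
answer in the literature that covers general orders and dimensions.

We take a ground state $u$, with eigenvalue $\lambda$, and a displaced copy
$u_y=u(\cdot-y)$. On the plane spanned by $u$ and $u_y$, the eigenvalue
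$\lambda$ splits. The size of the splitting is governed by the coupling
\[
 t(y)=\big\langle u,\big((-\Delta)^s-\lambda\big)u_y\big\rangle ,
\]
which is the off-diagonal entry of the interaction matrix of two wells, in the
sense of Helffer and Sj\"ostrand \cite{HS}. Overlapping the supports saves
volume, but pushes up the upper level. The question is which effect wins.

We do not compute $t$ at any given point. We use instead that its Fourier
transform is $(|\xi|^{2s}-\lambda)|\hat u(\xi)|^2$, so that its averages are
explicit. For some operators this forces $t$ to vanish at a position where the
supports overlap, and volume is then saved at no cost. For the others, which
include all odd integer orders, we need a quantitative argument. We show that
\eqref{eq.KS} would force the ground state of the ball to be rather flat, and
then that it is not so flat. This last step must be uniform in the order and
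in the dimension.

Several ingredients have precedents. Averaging over translations was used by
Lieb \cite{Lie} for the first eigenvalue of an intersection of two domains.
Frank, Gontier and Lewin \cite{FGL} bind two copies of an optimizer to improve
finite-rank Lieb--Thirring constants. The reduction of a disconnected minimizer
to its components is due to Wolf and Keller \cite{WK}. The dependence on $s$
of the sign of the interaction between disjoint sets was exploited by
Abatangelo, Jarohs and Salda\~na \cite{AJS2} to disprove maximum principles.

\subsection{The main results in a simple setting}\label{se.simple}

For an integer $m\ge1$, the numbers $\lambda_k^m(\Omega)$ are the eigenvalues
of $(-\Delta)^m$ on $H_0^m(\Omega)$. Our first result gives a complete answer
in this case:
\begin{quote}
\emph{In every dimension, inequality \eqref{eq.KS} for $(-\Delta)^m$ holds
for all $\Omega$ if and only if $m=1$.}
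\end{quote}
The second result needs no knowledge of optimal shapes:
\begin{quote}
\emph{For the Stokes and Lam\'e systems, and for $(-\Delta)^m$ with $m$ even,
a set which minimizes the second eigenvalue at fixed volume is connected.}
\end{quote}
These statements follow from Theorem~\ref{th.balls} and
Corollary~\ref{co.connected} below.

\subsection{Outline of the article}

Section~\ref{se.statements} fixes the notation and states
Theorems~\ref{th.balls} and~\ref{th.shape}. Section~\ref{se.coupling} studies
the coupling. It proves Theorem~\ref{th.shape} and reduces
Theorem~\ref{th.balls} to an upper bound on a ratio $\theta$ attached to the
ground state of the ball. This ground state is analyzed in
Section~\ref{se.ball}, and $\theta$ is estimated in Section~\ref{se.theta}.
The proofs are completed in Section~\ref{se.proof}. The remaining range of
orders is discussed in Section~\ref{se.gap}. The classical formulas that we
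use are listed in Appendix~\ref{se.formulas}.

\section{Assumptions and precise statements of the main results}
\label{se.statements}

All functions are real valued and extended by zero to $\R^d$. We write
$\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and, for $s\ge0$,
\[
 \E_s(u,v)=(2\pi)^{-d}\int_{\R^d}|\xi|^{2s}\,\hat u(\xi)\,
 \overline{\hat v(\xi)}\,d\xi .
\]
For a nonempty bounded open set $\Omega$, let $\V^s(\Omega)$ be the closure of
$C_c^\infty(\Omega)$ in $H^s(\R^d)$. For $s>0$, the eigenvalue
$\lambda_k^s(\Omega)$ is the $k$-th min--max value of $\E_s(u,u)/\E_0(u,u)$ on
$\V^s(\Omega)$. Both sides of \eqref{eq.KS} are invariant under dilations.

\begin{theorem}\label{th.balls}
Let $d\ge1$ and $s>1$. Assume that $d\le3$ or that $s\notin(2,3)$. Then there
exists $y\in\R^d$ with $0<|y|<2$ such that the connected set
$\Omega_y=B\cup(B+y)$ satisfies
\[
 |\Omega_y|^{2s/d}\,\lambda_2^s(\Omega_y)<(2|B|)^{2s/d}\,\lambda_1^s(B).
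\]
\end{theorem}

\begin{remark}
The two trial functions used in the proof can be approximated by elements of
$C_c^\infty(\Omega_y)$. Hence the strict inequality also holds for a smooth
connected subdomain of $\Omega_y$.
\end{remark}

The second theorem concerns the min--max values $\lambda_k(\Omega)$ of a
quotient $\fa(u,u)/\fb(u,u)$ on a space $V(\Omega)$, under the following
assumption.

\begin{hypothesis}\label{hyp.local}
The triple $(V,\fa,\fb)$ is one of the following.
\begin{description}
\item[(a) Even order.] $d\ge1$, $m\ge2$ is an even integer, $V=\V^m$,
$\fa=\E_m$ and $\fb=\E_0$.
\item[(b) Buckling.] $d\ge1$, $1\le l<m$ are integers, $V=\V^m$, $\fa=\E_m$
and $\fb=\E_l$.
\item[(c) Stokes.] $d\ge2$, $V(\Omega)$ is the closure in $H^1$ of the
divergence-free fields in $C_c^\infty(\Omega;\R^d)$,
$\fa(u,u)=\int|\nabla u|^2$ and $\fb(u,u)=\int|u|^2$.
\item[(d) Lam\'e.] $d\ge2$, $V(\Omega)=H_0^1(\Omega;\R^d)$,
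$\fa(u,u)=\int\mu|\nabla u|^2+(\mu+\mu')(\dive u)^2$ with $\mu>0$ and
$2\mu+\mu'>0$, and $\fb(u,u)=\int|u|^2$.
\end{description}
\end{hypothesis}

In each case the forms are local and the spectrum is discrete. The spectrum of
$\Omega$ is the union, with multiplicities, of the spectra of its connected
components. Moreover $\lambda_k(r\Omega)=r^{-2\sigma}\lambda_k(\Omega)$, where
$\sigma$ equals $m$, $m-l$, $1$ and $1$ respectively.

\begin{theorem}\label{th.shape}
Assume Hypothesis~\ref{hyp.local}. For every nonempty bounded open set
$\omega$, there is a bounded connected open set $\Omega$ such that
\[
 \lambda_2(\Omega)\le\lambda_1(\omega)\qquad\text{and}\qquad
 |\Omega|<2|\omega| .
\]
\end{theorem}

\begin{remark}
We do not identify the minimizers of $\lambda_2$, and we do not address their
existence.
\end{remark}

Theorem~\ref{th.shape} is proved in Section~\ref{se.zeros}.
Theorem~\ref{th.balls} follows from Propositions~\ref{pr.criterion},
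\ref{pr.theta} and~\ref{pr.low}, as explained in Section~\ref{se.proof}, where
two corollaries are also given.

\section{The coupling of two copies and first consequences}
\label{se.coupling}

\subsection{A two-dimensional trial space}

In this subsection $(V,\fa,\fb)$ is either $(\V^s,\E_s,\E_0)$ with $s>0$, or
one of the triples of Hypothesis~\ref{hyp.local}. For a rigid motion
$g:x\mapsto Rx+y$, set $u_g=u\circ g^{-1}$ for scalar functions and
$u_g=R\,(u\circ g^{-1})$ for vector fields. This action preserves $\fa$ and
$\fb$, is strongly continuous, and maps $V(\omega)$ onto $V(g\omega)$.

\begin{lemma}\label{le.two}
Let $u\in V(\omega)$ be an eigenfunction for $\lambda=\lambda_1(\omega)$, with
$\fb(u,u)=1$. Set
\[
 S(g)=\fb(u,u_g),\qquad t(g)=\fa(u,u_g)-\lambda S(g).
\]
If $u_g\ne\pm u$, then $|S(g)|<1$ and
\[
 \lambda_2(\omega\cup g\omega)\le\lambda+
 \max\Big\{\frac{t(g)}{1+S(g)},\ \frac{-t(g)}{1-S(g)}\Big\}.
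\]
\end{lemma}

\begin{proof}
The first claim is the strict Cauchy--Schwarz inequality. The functions
$u\pm u_g$ are nonzero and belong to $V(\omega\cup g\omega)$. They are
orthogonal for both $\fa$ and $\fb$, and their Rayleigh quotients are
$\lambda\pm t(g)/(1\pm S(g))$. The min--max principle concludes the proof.
\end{proof}

For a translation by $y$ we write $u_y$, $S(y)$ and $t(y)$. Since $u$ has
compact support, $u_y\neq\pm u$ whenever $y\ne0$.

\subsection{Zeros of the coupling for local operators}\label{se.zeros}

\begin{proof}[Proof of Theorem~\ref{th.shape}]
Replacing $\omega$ by a component with the same first eigenvalue, we may
assume that $\omega$ is connected. By Lemma~\ref{le.two}, it suffices to find
a motion $g$ such that
\begin{equation}\label{eq.goal}
 \omega\cap g\omega\ne\emptyset,\qquad u_g\ne\pm u,\qquad t(g)=0 .
\end{equation}
Indeed, $\Omega=\omega\cup g\omega$ is then connected, and its volume is less
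than $2|\omega|$ because the intersection is open. The function $t$ is
continuous. By locality, it vanishes when $\omega\cap g\omega=\emptyset$.

\medskip\noindent\emph{Cases (a) and (b).}
We use translations. The function $t$ is even and vanishes outside
$D=\omega-\omega$, which is a bounded, open, connected and symmetric set. Put
$l=0$ in case (a). Then
\[
 \hat t(\xi)=\big((\xi\cdot\xi)^m-\lambda(\xi\cdot\xi)^l\big)\,
 \hat u(\xi)\hat u(-\xi).
\]
Both sides are entire, so this identity holds for $\xi\in\mathbb C^d$. The
polynomial factor vanishes at $\xi=i\kappa e_1$, where
$\kappa=\lambda^{1/(2m)}$ in case (a) and $\kappa=0$ in case (b). Hence
\[
 \int_D t(y)\cosh(\kappa y_1)\,dy=0 .
\]
Suppose that $t$ has no zero in $D\setminus\{0\}$. Then it has a constant sign
there: this set is connected if $d\ge2$, and it consists of two symmetric
intervals if $d=1$. This contradicts the last identity. A zero of $t$ in
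$D\setminus\{0\}$ satisfies \eqref{eq.goal}.

\medskip\noindent\emph{Cases (c) and (d).}
We use the group of motions $g=(R,y)\in SO(d)\times\R^d$. The set
$\mathcal G$ of those with $\omega\cap g\omega\ne\emptyset$ is open. It is
connected, being the image of $SO(d)\times\omega\times\omega$ under
$(R,x,x')\mapsto(R,x'-Rx)$.

Let $z$ be the barycenter of the density $|u|^2$. If $u_g=\pm u$, then $gz=z$.
The set $\mathcal Z=\{g:gz=z\}$ is a closed submanifold of codimension
$d\ge2$. Thus it has measure zero, and $\mathcal G\setminus\mathcal Z$ is
connected.

Put $\bar u=\int u$. First derivatives of $u$ have integral zero, so Fubini's
theorem gives
\[
 \int_{\R^d}t(R,y)\,dy=-\lambda\,\bar u\cdot R\bar u .
\]
Since $d\ge2$, the average of $R$ over $SO(d)$ is the zero matrix. Therefore
the integral of $t$ over $\mathcal G\setminus\mathcal Z$ is zero. So $t$
vanishes at some point of this connected set, and that point satisfies
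\eqref{eq.goal}.
\end{proof}

\subsection{A necessary condition on the ground state of the ball}

From now on $\omega=B$, $(V,\fa,\fb)=(\V^s,\E_s,\E_0)$ and
\[
 \delta=d/2 .
\]
We use the following known fact. For every $s>0$, the Green function of
$(-\Delta)^s$ on $B$ is given by Boggio's formula, and it is strictly positive
in $B\times B$ \cite{DG,AJS1}. By Jentzsch's theorem,
$\lambda=\lambda_1^s(B)$ is then simple and has a positive eigenfunction $w$.
By simplicity, $w$ is radial. Define
\begin{equation}\label{eq.theta}
 \theta=\frac{\big(\int w\big)^2}{|B|\int w^2}\in(0,1].
\end{equation}
Let $\ell(r)=|B\cap(B+re_1)|/|B|$. This function is nonincreasing, vanishes
for $r\ge2$, and satisfies $\int_{\R^d}\ell(|y|)\,dy=|B|$. For $0\le\tau\le1$,
set
\[
 \Phi(\tau)=d\int_0^{\tau^{1/d}}\ell(r)\,r^{d-1}\,dr .
\]
The function $\Phi$ is increasing, and $\Phi(\tau)\le\tau$.

\begin{proposition}\label{pr.criterion}
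Let $s>0$. Assume that \eqref{eq.KS} holds for all the sets $\Omega_y$ with
$0<|y|<2$. Then $s$ belongs to none of the intervals $(2j-1,2j)$, $j\ge1$,
and
\begin{equation}\label{eq.criterion}
 \frac ds\,\theta+\Phi(\theta)\ge1 .
\end{equation}
In particular, $\theta\ge s/(s+d)$.
\end{proposition}

\begin{proof}
Normalize $\int w^2=1$. The functions $S$ and $t$ of Lemma~\ref{le.two} are
continuous and radial, and
\begin{equation}\label{eq.S}
 0\le S\le1,\qquad \int_{\R^d}S=\Big(\int w\Big)^2=\theta|B| .
\end{equation}
For $|y|>2$, formula \eqref{eq.kernel} gives
\[
 t(y)=\kappa_s\iint\frac{w(x)w(z)}{|x-z-y|^{d+2s}}\,dx\,dz,\qquad
 \kappa_s=\frac{4^s\,\Gamma(\delta+s)}{\pi^\delta\,\Gamma(-s)} .
\]
Here $\kappa_s=0$ if $s$ is an integer, and $\kappa_s>0$ exactly when $s$ lies
in one of the intervals $(2j-1,2j)$. The double integral is at least
$(|y|+2)^{-d-2s}(\int w)^2$. By continuity, $t$ has the same sign as
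$\kappa_s$ on the closed set $\{|y|\ge2\}$, and this sign is strict when
$\kappa_s\neq0$. The formula also shows that $t$ is integrable. Evaluating
$\hat t=(|\xi|^{2s}-\lambda)|\hat w|^2$ at $\xi=0$, we get
\begin{equation}\label{eq.intt}
 \int_{\R^d}t=-\lambda\,\theta|B|<0 .
\end{equation}

For $0<|y|<2$ we have $|\Omega_y|=(2-\ell(|y|))|B|<2|B|$. So \eqref{eq.KS} and
Lemma~\ref{le.two} imply $t(y)\ne0$. Being radial, $t$ has a constant sign on
$\{0<|y|<2\}$. If this sign were positive, continuity at $|y|=2$ would give
$\kappa_s\ge0$. Then $t\ge0$ everywhere, contrary to \eqref{eq.intt}. Hence
the sign is negative. Continuity now gives $\kappa_s\le0$, which is the first
claim, and $t\le0$ on all of $\R^d$.

We apply \eqref{eq.KS} and Lemma~\ref{le.two} again. For $0<|y|<2$,
\[
 1+\frac{-t(y)}{\lambda(1-S(y))}
 \ge\Big(1-\frac{\ell(|y|)}2\Big)^{-2s/d}\ge1+\frac sd\,\ell(|y|).
\]
Thus $-t/\lambda\ge(s/d)\,\ell\,(1-S)$. This also holds for $|y|\ge2$, where
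$\ell=0$ and $t\le0$. Integrating and using \eqref{eq.intt}, we obtain
\[
 \theta|B|\ge\frac sd\Big(|B|-\int_{\R^d}\ell(|y|)S(y)\,dy\Big).
\]
Since $\ell$ is nonincreasing, the last integral is largest, under the
constraints \eqref{eq.S}, when $S$ is the indicator function of the ball of
radius $\theta^{1/d}$. It is therefore at most $|B|\Phi(\theta)$. This proves
\eqref{eq.criterion}. The last claim follows from $\Phi(\theta)\le\theta$.
\end{proof}

\section{The ground state of the ball}\label{se.ball}

Throughout this section $s\ge2$.

\subsection{Factorization of the radial problem}

We write radial functions as $W(x)$ with $x=|z|^2$. With
$c_d=\pi^\delta/\Gamma(\delta)$, one has
$\int_B W(|z|^2)\,dz=c_d\int_0^1W\,x^{\delta-1}dx$ and $|B|=c_d/\delta$.
Introduce the spaces
\[
 \mathcal L=L^2\big((0,1),x^{\delta-1}dx\big),\qquad
 \mathcal K=L^2\big((0,1),x^{\delta+s-1}dx\big),
\]
and the fractional integral
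\[
 I_sh(x)=\frac1{\Gamma(s)}\int_x^1(y-x)^{s-1}h(y)\,dy .
\]
The next lemma is a form of the classical relation between Hankel transforms
and fractional integrals. Closely related formulas for the ball are in
\cite{DKK}.

\begin{lemma}\label{le.factor}
The operator $I_s:\mathcal K\to\mathcal L$ is bounded, with
\begin{equation}\label{eq.hardy}
 \|I_s\|\le\frac{\Gamma(\delta/2)}{\Gamma(\delta/2+s)},\qquad
 I_s^*W(y)=\frac1{\Gamma(s)}\int_0^1W(yv)(1-v)^{s-1}v^{\delta-1}\,dv .
\end{equation}
The map $h\mapsto u$, where $u(z)=I_sh(|z|^2)$, is a bijection from
$\mathcal K$ onto the radial functions in $\V^s(B)$, and
\begin{equation}\label{eq.energy}
 \E_s(u,u)=4^sc_d\,\|h\|_{\mathcal K}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ by zero for $x>1$. Then
$I_sh(x)=\Gamma(s)^{-1}\int_1^\infty(v-1)^{s-1}x^sh(vx)\,dv$. A change of
variables and the inequality $x^s\le1$ give
$\|x^sh(vx)\|_{\mathcal L}\le v^{-s-\delta/2}\|h\|_{\mathcal K}$. Minkowski's
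inequality and the Beta integral yield the bound on $\|I_s\|$. The formula for
the adjoint follows from Fubini's theorem.

Let $h\in C_c^\infty([0,1))$. Then $I_sh\in C_c^\infty([0,1))$, so
$u\in C_c^\infty(B)$. With the notation of Appendix~\ref{se.formulas},
formulas \eqref{eq.radialFT} and \eqref{eq.sonine} give
\[
 \hat u(\xi)=\pi^\delta\,(\mathcal H_\delta I_sh)(|\xi|^2/4)
 =\pi^\delta\,(\mathcal H_{\delta+s}h)(|\xi|^2/4).
\]
Hence
$\E_s(u,u)=4^sc_d\int_0^\infty|\mathcal H_{\delta+s}h(p)|^2p^{\delta+s-1}dp$.
Since $\mathcal H_{\delta+s}$ is unitary, this is \eqref{eq.energy}.

Conversely, a radial function in $C_c^\infty(B)$ has the form $W(|z|^2)$ with
$W\in C_c^\infty([0,1))$. For an integer $N>s$, the function
$h=(-1)^NI_{N-s}W^{(N)}$ belongs to $C_c^\infty([0,1))$ and satisfies
$I_sh=W$. The lemma follows by density.
\end{proof}

Write $w(z)=W(|z|^2)$ and $\Lambda=4^{-s}\lambda$. By Lemma~\ref{le.factor},
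the eigenvalue equation becomes
\begin{equation}\label{eq.system}
 W=I_sh,\qquad h=\Lambda\,I_s^*W,\qquad
 \|h\|_{\mathcal K}^2=\Lambda\|W\|_{\mathcal L}^2 .
\end{equation}
In particular, \eqref{eq.hardy} gives
\begin{equation}\label{eq.Lambda}
 \sqrt\Lambda\ge\frac{\Gamma(\delta/2+s)}{\Gamma(\delta/2)} .
\end{equation}

\subsection{Monotonicity and a boundary identity}

\begin{lemma}\label{le.monotone}
The function $h$ belongs to $C^1([0,1])$ and is positive, nonincreasing and
convex. Moreover $W(x)=(1-x)^s\rho(x)$, where $\rho$ is positive,
nonincreasing and convex, and $\rho(1)=h(1)/\Gamma(s+1)$.
\end{lemma}

\begin{proof}
Since $W>0$, the second equation in \eqref{eq.system} gives $h>0$. For
$s\ge2$, the function $x\mapsto(y-x)_+^{s-1}$ is nonincreasing and convex.
Hence so is $W=I_sh$. By the formula for $I_s^*$, so is $h$.

Being monotone and in $\mathcal L$, the function $W$ satisfies
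$W\le Cx^{-b}$ with $b=\delta/2$. A bound of this form with
$0\le b\le\delta/2$ gives $h\le Cx^{-b}$, and then
$W(x)\le C\int_x^1y^{1-b}dy$. So $W$ is bounded if $b<2$, and otherwise $b$
can be replaced by $b-1$. After finitely many steps, $W$ and $h$ are bounded.
Then $W'=-I_{s-1}h$ is continuous on $[0,1]$, and so $h\in C^1([0,1])$.

The assertions on $\rho$ follow from
$\rho(x)=\Gamma(s)^{-1}\int_0^1v^{s-1}h(x+v(1-x))\,dv$.
\end{proof}

For $\alpha\ge0$, define the moments
\[
 M_\alpha=\int_0^1W(x)(1-x)^\alpha x^{\delta-1}dx,\qquad
 \beta_\alpha=\int_0^1(1-x)^\alpha x^{\delta-1}dx .
\]
The first identity below is the radial case of the Pohozaev identity of
Ros-Oton and Serra \cite{RS}. We include a direct proof.

\begin{lemma}\label{le.pohozaev}
One has $h(1)^2=s\|h\|_{\mathcal K}^2$. Consequently,
\begin{equation}\label{eq.thetaM}
 \theta=s\delta\Lambda\Big(\frac{M_0}{h(1)}\Big)^2,\qquad
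 h(1)=\frac{\Lambda M_{s-1}}{\Gamma(s)} .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $h(1)$ is the second equation in \eqref{eq.system} at the
point $1$. Integration by parts gives
\[
 W'=I_s(h')-\frac{(1-x)^{s-1}}{\Gamma(s)}h(1),\qquad
 I_s(xh')-xI_s(h')=\frac{(1-x)^s}{\Gamma(s)}h(1)-sW .
\]
Therefore
\[
 xW'=sW+I_s(xh')-\frac{(1-x)^{s-1}}{\Gamma(s)}h(1).
\]
Take the scalar product with $\Lambda W$ in $\mathcal L$ and use
\eqref{eq.system}. Since $W(1)=0$, the left side gives
$-\frac\delta2\|h\|_{\mathcal K}^2$. The right side gives
\[
 s\|h\|_{\mathcal K}^2+\int_0^1hh'\,x^{\delta+s}dx-h(1)^2
 =\Big(s-\frac{\delta+s}2\Big)\|h\|_{\mathcal K}^2-\frac12h(1)^2 .
\]
Thus $h(1)^2=s\|h\|_{\mathcal K}^2$. Finally,
$\theta=\delta M_0^2/\|W\|_{\mathcal L}^2$ and
$\|W\|_{\mathcal L}^2=h(1)^2/(s\Lambda)$.
\end{proof}

\section{Analysis of the ratio $\theta$}\label{se.theta}

The aim of this section is to contradict \eqref{eq.criterion}.

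\begin{proposition}\label{pr.theta}
If $s=3$ or $s\ge4$, then $\theta<s/(s+d)$ in every dimension $d\ge1$.
\end{proposition}

\begin{proposition}\label{pr.low}
If $s\ge2$ and $d\le3$, then $\frac ds\theta+\Phi(\theta)<1$.
\end{proposition}

For $d\le36$, a comparison of $w$ with $(1-|z|^2)^j$ is enough. That
comparison gives a bound which does not tend to zero as $d\to\infty$. For
$d>36$ we use Lemma~\ref{le.pohozaev} instead, and the order $s=3$ requires an
additional argument.

\subsection{Dimensions $d\le36$}

\begin{lemma}\label{le.compare}
Let $s\ge2$ and $0\le j\le s$. Then
$\theta\le\theta_j:=\delta\beta_j^2/\beta_{2j}$. In particular,
\[
 \theta_2=\frac{(\delta+3)(\delta+4)}{6(\delta+1)(\delta+2)},\qquad
 \theta_3=\frac{(\delta+4)(\delta+5)(\delta+6)}
 {20(\delta+1)(\delta+2)(\delta+3)} .
\]
\end{lemma}

\begin{proof}
Put $T=(1-x)^j$. By Lemma~\ref{le.monotone}, $W=Tf$ with $f$ nonnegative and
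nonincreasing. All the integrals below are taken against $x^{\delta-1}dx$. The
Cauchy--Schwarz inequality, followed by \eqref{eq.cheb} for the measure
$Tx^{\delta-1}dx$, gives
\[
 \beta_{2j}\int W^2\ge\Big(\int T^2f\Big)^2
 \ge\Big(\frac{\beta_{2j}}{\beta_j}\int Tf\Big)^2 .
\]
This is the claimed bound. The explicit values follow from \eqref{eq.beta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.low}]
Since $\Phi$ is increasing and $s\ge2$, it suffices to show that
$\frac d2\theta_2+\Phi(\theta_2)<1$. The function $\ell$ is convex on $[0,2]$,
because $-\ell'(r)$ is a positive multiple of $(1-r^2/4)^{(d-1)/2}$. Hence
$\ell(r)\le1-r/2$. For $d=3$ we use the exact formula
$\ell(r)=1-\frac34r+\frac1{16}r^3$. We obtain the following bounds.
\[
\begin{array}{c|c|l}
 d&\theta_2&\text{upper bound for }\frac d2\theta_2+\Phi(\theta_2)\\[2pt]\hline
 1&7/10&\frac32\theta_2-\frac14\theta_2^2<0.93\rule{0pt}{14pt}\\[3pt]
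 2&5/9&2\theta_2-\frac13\theta_2^{3/2}<0.98\\[3pt]
 3&33/70&\frac52\theta_2-\frac9{16}\theta_2^{4/3}+\frac1{32}\theta_2^2<0.98
\end{array}
\]
In the last two lines we used $(5/9)^{1/2}>0.745$ and $(33/70)^{1/3}>0.778$.
\end{proof}

\begin{lemma}\label{le.small}
If $s\ge3$ and $\delta\le18$, then $\theta<s/(s+2\delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le.compare}, it suffices to show that $\theta_3<3/(3+2\delta)$.
Now
\begin{multline*}
 60(\delta+1)(\delta+2)(\delta+3)-(2\delta+3)(\delta+4)(\delta+5)(\delta+6)\\
 =\delta^4\Big(\frac{27}\delta+\frac{167}{\delta^2}+\frac{198}{\delta^3}-2\Big).
\end{multline*}
The last factor decreases in $\delta$ and equals $288/18^3>0$ at $\delta=18$.
\end{proof}

\subsection{Large dimensions and orders $s\ge4$}

\begin{lemma}\label{le.four}
If $s\ge4$ and $\delta\ge18$, then $\theta<s/(s+2\delta)$.
\end{lemma}

\begin{proof}
The functions $\rho$ and $(1-x)^{s-1}$ are both nonincreasing. Inequality
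\eqref{eq.cheb} for the measure $(1-x)^sx^{\delta-1}dx$ gives
$M_{s-1}/M_0\ge\beta_{2s-1}/\beta_s$. Combining this with \eqref{eq.thetaM}
and \eqref{eq.Lambda}, we find $\theta\le s\delta F(s)^2$, where
\[
 F(s)=\frac{\Gamma(s)\Gamma(s+1)\,\Gamma(\delta+2s)\,\Gamma(\delta/2)}
 {\Gamma(2s)\,\Gamma(\delta+s+1)\,\Gamma(\delta/2+s)}
 =2^\delta\,\Gamma(\delta/2)\,
 \frac{\Gamma(s+1)\,\Gamma\big(s+\frac{\delta+1}2\big)}
 {\Gamma\big(s+\frac12\big)\,\Gamma(s+\delta+1)} .
\]
The second expression follows from the duplication formula. We must prove that
$\delta(s+2\delta)F(s)^2<1$.

By \eqref{eq.digamma}, for $s\ge4$ and $\delta\ge18$,
\[
 \frac{d}{ds}\log\big(\sqrt{s+2\delta}\,F(s)\big)
 \le\frac1{2s}+\frac1{2s}-\frac{\delta+1}{2(s+\delta+1)}
 \le\frac1s-\frac{19}{2(s+19)}<0 .
\]
It is therefore enough to treat $s=4$. In this case
\[
 F(4)=\frac{16(\delta+5)(\delta+7)}{35\,\delta(\delta+2)(\delta+4)},\qquad
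 \delta(4+2\delta)F(4)^2
 =\frac{512}{1225}\cdot
 \frac{(\delta+5)^2(\delta+7)^2}{\delta(\delta+2)(\delta+4)^2}.
\]
The last fraction decreases in $\delta$ and is less than $1.9$ at $\delta=18$.
So the product is less than $0.8$.
\end{proof}

\subsection{Large dimensions and the order $s=3$}

At $s=3$, the quantity $\delta(s+2\delta)F(s)^2$ tends to $1.28$ as
$\delta\to\infty$, so the preceding argument is not sufficient. We gain the
missing factor from the convexity of $\rho$. We write
$(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{lemma}\label{le.three}
If $s=3$ and $\delta\ge18$, then $\theta<3/(3+2\delta)$.
\end{lemma}

\begin{proof}
Normalize $h(1)=1$ and put $P=\delta(2\delta+3)$. By \eqref{eq.thetaM},
$M_2=2/\Lambda$, and the claim is equivalent to
\begin{equation}\label{eq.claim3}
 \sqrt{P\Lambda}\,M_0<1 .
\end{equation}

\noindent\emph{Step 1: a bound on $M_0$.}
By Lemma~\ref{le.monotone}, $\rho=\frac16+(1-x)f$, where $f$ is nonnegative
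and nonincreasing. Hence
\[
 M_0=\frac{\beta_3}6+\int_0^1f\,(1-x)^4x^{\delta-1}dx,\qquad
 M_2=\frac{\beta_5}6+\int_0^1f\,(1-x)^6x^{\delta-1}dx .
\]
By \eqref{eq.cheb}, the second integral is at least $\beta_6/\beta_4$ times
the first. Using \eqref{eq.beta}, we get
\begin{equation}\label{eq.M0}
 M_0\le\frac{\beta_3}6+\frac{\beta_4}{\beta_6}
 \Big(\frac2\Lambda-\frac{\beta_5}6\Big)=\frac a\Lambda+b,
\end{equation}
where
\[
 a=\frac{(\delta+5)(\delta+6)}{15},\qquad b=\frac1{3(\delta+1)_4}.
\]

\noindent\emph{Step 2: bounds on $\Lambda$.}
Since $M_2\ge\beta_5/6$, we have $\Lambda\le\Lambda_+:=(\delta)_6/10$. For a
lower bound, note that $h=-W'''$ and $W(1)=W'(1)=W''(1)=0$. Apply
\eqref{eq.poincare} to $W''$, $W'$ and $W$, with $\alpha=\delta+2$, $\delta+1$
and $\delta$ respectively. This gives
\[
 \Lambda\ge\Lambda_-:=\frac{(\delta)_3\,(\delta+4)_3}{64} .
\]

\noindent\emph{Step 3: conclusion.}
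By \eqref{eq.M0}, $\sqrt\Lambda\,M_0\le\varphi(\sqrt\Lambda)$, where
$\varphi(\tau)=a/\tau+b\tau$. Since $\varphi$ is convex, it suffices to check
that $P\varphi(\tau)^2<1$ for $\tau=\sqrt{\Lambda_+}$ and
$\tau=\sqrt{\Lambda_-}$.

At the upper end, $a/\Lambda_++b=\beta_3/6=1/(\delta)_4$. Therefore
\[
 P\varphi\big(\sqrt{\Lambda_+}\big)^2
 =\frac{(2\delta+3)(\delta+4)(\delta+5)}{10(\delta+1)(\delta+2)(\delta+3)} .
\]
This decreases in $\delta$ and is less than $1/4$ at $\delta=18$.

At the lower end, set
\[
 Q=\frac{2\delta+3}{\delta+1}\cdot\frac{\delta+6}{\delta+2}\cdot
 \frac{\delta+5}{\delta+4}.
\]
Each factor decreases in $\delta$, so $Q<2.58$ for $\delta\ge18$. A direct
computation gives
\[
 \frac{Pa^2}{\Lambda_-}=\frac{64}{225}\,Q,\qquad
 Pb^2\Lambda_-=\frac{\delta^2}{(\delta+3)^2}\cdot\frac Q{576}.
\]
Hence
\[
 P\varphi\big(\sqrt{\Lambda_-}\big)^2
 \le\Big(\frac8{15}+\frac1{24}\Big)^2Q=\frac{529}{1600}\,Q<0.86 .
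\]
This proves \eqref{eq.claim3}.
\end{proof}

Proposition~\ref{pr.theta} follows from Lemmas~\ref{le.small},
\ref{le.four} and~\ref{le.three}.

\section{Proof of Theorem~\ref{th.balls} and two corollaries}\label{se.proof}

\begin{proof}[Proof of Theorem~\ref{th.balls}]
For $s=2$, apply the proof of case (a) of Theorem~\ref{th.shape} to
$\omega=B$. It yields $y$ with $0<|y|<2$ and
$\lambda_2^2(\Omega_y)\le\lambda_1^2(B)$. Since $|\Omega_y|<2|B|$, the claim
follows.

For $s\neq2$, suppose that the conclusion fails. Then the hypothesis of
Proposition~\ref{pr.criterion} holds. Its first assertion excludes
$s\in(1,2)\cup(3,4)$. The inequality $\theta\ge s/(s+d)$ contradicts
Proposition~\ref{pr.theta} if $s=3$ or $s\ge4$. Finally, if $2<s<3$ and
$d\le3$, inequality \eqref{eq.criterion} contradicts
Proposition~\ref{pr.low}.
\end{proof}

In the corollaries, a minimizer of $\lambda_k$ is a set which minimizes
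$|\Omega|^{2\sigma/d}\lambda_k(\Omega)$ among nonempty bounded open sets. For
$(-\Delta)^m$ we take $\sigma=m$.

\begin{corollary}\label{co.connected}
Assume Hypothesis~\ref{hyp.local}, and let $\Omega$ be a minimizer of
$\lambda_k$, with $k\ge2$. Then at most one connected component $\omega$ of
$\Omega$ satisfies $\lambda_2(\omega)>\lambda_k(\Omega)$. In particular, every
minimizer of $\lambda_2$ is connected.
\end{corollary}

\begin{proof}
Every component has an eigenvalue at most $\lambda_k(\Omega)$. Otherwise,
removing it would lower the volume without changing $\lambda_k$.

Suppose that two components $\omega_1,\omega_2$, with
$|\omega_1|\le|\omega_2|$, each have exactly one such eigenvalue. Remove both,
and add a distant copy of the set given by Theorem~\ref{th.shape} for
$\omega_1$. The new set still has at least $k$ eigenvalues not exceeding
$\lambda_k(\Omega)$, and its volume is smaller. This contradicts minimality.

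Let $k=2$, and suppose that $\Omega$ is disconnected. By what we have just
proved, some component satisfies $\lambda_2(\omega)\le\lambda_2(\Omega)$. This
component has smaller volume than $\Omega$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{co.poly}
Let $m\ge2$ be an integer and $d\ge1$. No union of two disjoint balls is a
minimizer of $\lambda_2^m$. If the ball is a minimizer of $\lambda_1^m$, then
every minimizer of $\lambda_2^m$ is connected.
\end{corollary}

\begin{proof}
Let $\Omega$ be a disconnected minimizer. As above, no component carries two
eigenvalues at most $\lambda_2^m(\Omega)$. So there is a component $\omega$
with $|\omega|\le|\Omega|/2$ and $\lambda_1^m(\omega)\le\lambda_2^m(\Omega)$.
Assume that $\omega$ is a ball, or that the ball minimizes $\lambda_1^m$. In
either case $\Omega$ satisfies \eqref{eq.KS}. By Theorem~\ref{th.balls}, it is
then not a minimizer.
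\end{proof}

\section{About the restriction on the order}\label{se.gap}

Theorem~\ref{th.balls} does not cover $2<s<3$ in dimensions $d\ge4$, and we do
not know whether \eqref{eq.KS} fails throughout that range. Neither of the two
qualitative arguments applies there. The constant $\kappa_s$ is negative, so
the tail of the coupling has the same sign as its integral. That tail also
decays only like a power, so $t$ cannot be integrated against exponentials as
it is for $s=2$.

The quantitative argument still gives partial information. By
Proposition~\ref{pr.criterion} and Lemma~\ref{le.compare}, inequality
\eqref{eq.KS} fails for every pair $(s,d)$ with $s\ge2$ such that
\[
 \frac{\Gamma(s+1)^2\,\Gamma(\delta+1)\,\Gamma(\delta+2s+1)}
 {\Gamma(2s+1)\,\Gamma(\delta+s+1)^2}<\frac s{s+d},
\]
since the left side is $\theta_s$. The proof of Lemma~\ref{le.small} shows
that this condition holds for $d\le36$ and $s$ close enough to $3$.

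\appendix
\section{Classical formulas}\label{se.formulas}

We list the standard facts used above. For Bessel functions, see \cite{Wat}.

\medskip\noindent\textbf{Beta integral and digamma function.}
For $\alpha\ge0$,
\begin{equation}\label{eq.beta}
 \beta_\alpha=\frac{\Gamma(\delta)\Gamma(\alpha+1)}{\Gamma(\delta+\alpha+1)},
 \qquad\text{so that}\qquad
 \beta_j=\frac{j!}{(\delta)_{j+1}}\quad\text{for integers }j .
\end{equation}
The function $\psi=\Gamma'/\Gamma$ is concave on $(0,\infty)$ and satisfies
$\psi(x+1)-\psi(x)=1/x$ and $\psi'(x)>1/x$. Hence, for $s>0$ and $0<a<b$,
\begin{equation}\label{eq.digamma}
 \psi(s+1)-\psi\big(s+\tfrac12\big)\le\frac1{2s},\qquad
 \psi(b)-\psi(a)\ge\frac{b-a}b .
\end{equation}

\medskip\noindent\textbf{Chebyshev's inequality.}
Let $\nu$ be a finite positive measure on $(0,1)$. If $f$ and $g$ are
nonnegative and nonincreasing, then
\begin{equation}\label{eq.cheb}
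 \int fg\,d\nu\int d\nu\ge\int f\,d\nu\int g\,d\nu .
\end{equation}

\medskip\noindent\textbf{The kernel of $(-\Delta)^s$.}
If $f,g\in H^s(\R^d)$ have disjoint compact supports, then
\begin{equation}\label{eq.kernel}
 \E_s(f,g)=\frac{4^s\,\Gamma(\delta+s)}{\pi^\delta\,\Gamma(-s)}
 \iint\frac{f(x)g(z)}{|x-z|^{d+2s}}\,dx\,dz .
\end{equation}
This is the formula for the inverse Fourier transform of $|\xi|^{2s}$ away
from the origin. The constant is zero when $s$ is an integer.

\medskip\noindent\textbf{Hankel transforms.}
For $\alpha\ge1/2$, set
\[
 E_\alpha(z)=\sum_{j\ge0}\frac{(-z)^j}{j!\,\Gamma(\alpha+j)}
 =z^{\frac{1-\alpha}2}J_{\alpha-1}(2\sqrt z),\qquad
 \mathcal H_\alpha f(p)=\int_0^\infty f(x)E_\alpha(px)\,x^{\alpha-1}dx .
\]
The operator $\mathcal H_\alpha$ is unitary on
$L^2((0,\infty),x^{\alpha-1}dx)$. If $u(z)=W(|z|^2)$ on $\R^d$, then
\begin{equation}\label{eq.radialFT}
 \hat u(\xi)=\pi^\delta\,\mathcal H_\delta W(|\xi|^2/4).
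\end{equation}
Sonine's integral, which follows by integrating the series term by term, reads
\begin{equation}\label{eq.sonine}
 \frac1{\Gamma(s)}\int_0^y(y-x)^{s-1}E_\delta(px)\,x^{\delta-1}dx
 =y^{\delta+s-1}E_{\delta+s}(py).
\end{equation}

\medskip\noindent\textbf{A radial Poincar\'e inequality.}
Let $2\alpha$ be a positive integer. The first Dirichlet eigenvalue of the
Laplacian on the unit ball of $\R^{2\alpha}$ is $j_{\alpha-1,1}^2$, where
$j_{\nu,1}$ is the first positive zero of $J_\nu$. Lorch \cite{Lor} proved
that $j_{\nu,1}^2>(\nu+1)(\nu+5)$ for $\nu>-1$. In the variable $x=|z|^2$,
this gives
\begin{equation}\label{eq.poincare}
 \int_0^1(f')^2x^\alpha\,dx\ge\frac{\alpha(\alpha+4)}4
 \int_0^1f^2x^{\alpha-1}dx
 \qquad\text{for }f\in C^1([0,1])\text{ with }f(1)=0 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{AJS1} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, Green function and
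Martin kernel for higher-order fractional Laplacians in balls,
\emph{Nonlinear Anal.} 175 (2018), 173--190.

\bibitem{AJS2} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, On the loss of
maximum principles for higher-order fractional Laplacians, \emph{Proc. Amer.
Math. Soc.} 146 (2018), 4823--4835.

\bibitem{Ant1} P.~R.~S.~Antunes, On the buckling eigenvalue problem,
\emph{J. Phys. A} 44 (2011), 215205.

\bibitem{Ant2} P.~R.~S.~Antunes, Optimal bilaplacian eigenvalues, \emph{SIAM
J. Control Optim.} 52 (2014), 2250--2260.

\bibitem{AB} M.~S.~Ashbaugh and R.~D.~Benguria, On Rayleigh's conjecture for
the clamped plate and its generalization to three dimensions, \emph{Duke Math.
J.} 78 (1995), 1--17.

\bibitem{BP} L.~Brasco and E.~Parini, The second eigenvalue of the fractional
$p$-Laplacian, \emph{Adv. Calc. Var.} 9 (2016), 323--355.

\bibitem{DSZ1} G.~Dai, Y.~Sun and Y.~Zhang, Rayleigh's conjecture for clamped
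plates in dimensions four and five, arXiv:2611.29957.

\bibitem{DSZ2} G.~Dai, Y.~Sun and Y.~Zhang, Rayleigh's conjecture for clamped
plates in dimensions six and higher, arXiv:2612.19965.

\bibitem{DG} S.~Dipierro and H.-C.~Grunau, Boggio's formula for fractional
polyharmonic Dirichlet problems, \emph{Ann. Mat. Pura Appl.} 196 (2017),
1327--1344.

\bibitem{DKK} B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, Eigenvalues of the
fractional Laplace operator in the unit ball, \emph{J. Lond. Math. Soc.} 95
(2017), 500--518.

\bibitem{FGL} R.~L.~Frank, D.~Gontier and M.~Lewin, Optimizers for the
finite-rank Lieb--Thirring inequality, arXiv:2109.05984.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, Multiple wells in the
semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984),
337--408.

\bibitem{Hen} A.~Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic
Operators}, Birkh\"auser, 2006.

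\bibitem{HLP} A.~Henrot, A.~Lemenant and Y.~Privat, Minimization of the first
eigenvalue for the Lam\'e system, preprint, 2024.

\bibitem{HMP} A.~Henrot, I.~Mazari-Fouquer and Y.~Privat, Is the Faber--Krahn
inequality true for the Stokes operator?, \emph{Calc. Var. Partial
Differential Equations} 63 (2024).

\bibitem{Lie} E.~H.~Lieb, On the lowest eigenvalue of the Laplacian for the
intersection of two domains, \emph{Invent. Math.} 74 (1983), 441--448.

\bibitem{Lor} L.~Lorch, Some inequalities for the first positive zeros of
Bessel functions, \emph{SIAM J. Math. Anal.} 24 (1993), 814--823.

\bibitem{Nad} N.~S.~Nadirashvili, Rayleigh's conjecture on the principal
frequency of the clamped plate, \emph{Arch. Rational Mech. Anal.} 129 (1995),
1--10.

\bibitem{RS} X.~Ros-Oton and J.~Serra, Local integration by parts and Pohozaev
identities for higher order fractional Laplacians, \emph{Discrete Contin. Dyn.
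Syst.} 35 (2015), 2131--2150.

\bibitem{Sur} D.~Suragan, Rayleigh's conjecture in dimensions four and five,
arXiv:2611.11250.

\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{WK} S.~A.~Wolf and J.~B.~Keller, Range of the first two eigenvalues
of the Laplacian, \emph{Proc. Roy. Soc. London Ser. A} 447 (1994), 397--412.

\end{thebibliography}

\end{document}
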